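\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newcommand{\thisname}{}
\newtheorem*{genericthm}{\thisname}
\newenvironment{named}[1]{\renewcommand{\thisname}{#1}\begin{genericthm}}{\end{genericthm}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\plim}{\pp\text{-}lim}

\title{A local-global principle for polynomial recurrence and applications}
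\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two problems in polynomial recurrence: whether the Furstenberg-S\'ark\"ozy theorem holds along every sufficiently long finite-sums set of integers, and whether every VIP-system in an abelian group is good for recurrence. We prove that, in each degree $d$, both are equivalent to the following statement about finite rings: for every prime power $q$, every dense subset of $(\Z/q\Z)^{[N]^d}$ with $N$ large contains two elements which differ by the indicator function of a cube $\gamma^d$. For $q=2$ this is the symmetric-difference weakening of the density polynomial Hales-Jewett conjecture. We do not decide whether these equivalent statements are true.

Our method also gives unconditional results in every degree. The spectrum of an IP-limit of a unitary VIP-system of degree $d$ lies in $\{1\}\cup\{|z|\leq\cos(\pi/2^d)\}$, and this radius is sharp. In Gaussian systems, every VIP-system of degree $d$ is recurrent with lower bound $\mu(A)^{4^d}$, and the exponent cannot be less than $2^d$.
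\end{abstract}

\tableofcontents

\section{Introduction}

Let $\F$ denote the family of non-empty finite subsets of $\N$ and let $[N]=\{1,\dots,N\}$. Given integers $n_1,n_2,\dots$ and $\alpha\in\F$, we put $n_\alpha=\sum_{i\in\alpha}n_i$. Bergelson, Furstenberg, and McCutcheon \cite{BFM} refined the Furstenberg-S\'ark\"ozy theorem as follows.

\begin{thm}\label{thm:BFM}
Let $p\in\Z[x]$ satisfy $p(0)=0$, let $(X,\mathcal A,\mu,T)$ be an invertible probability preserving system, let $A\in\mathcal A$, and let $\epsilon>0$. For every infinite sequence of integers $n_1,n_2,\dots$ there is an $\alpha\in\F$ with $\mu(A\cap T^{-p(n_\alpha)}A)>\mu(A)^2-\epsilon$.
\end{thm}

It is natural to try to replace the infinite sequence by a finite one, and $\Z$ by other abelian groups. Zelada showed that the conclusion of Theorem \ref{thm:BFM} survives neither change. It fails for finite sequences of any prescribed length \cite{Z24}. It also fails for polynomial maps on $\mathbb F_2^\omega$ \cite{Z26}, contrary to a conjecture of Bergelson and McCutcheon \cite{BM}. What is left, in each case, is the question of whether the intersection can at least be made to have positive measure.

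Over $\Z$ this is the most basic case of a question of Bergelson \cite[p.~41]{Ber} (see \cite[Question 5.2]{Far}). For $\mathbb F_2^\omega$-valued polynomials it is shown in \cite[Appendix C]{Z26} to be equivalent to the case $q=2$ of the following weakening of the density polynomial Hales-Jewett conjecture (DPHJ).

\begin{quote}
\textbf{The mod $q$ weakening of DPHJ of dimension $d$.} For every $\delta>0$ there is an $N\in\N$ such that every $\mathcal S\subseteq(\Z/q\Z)^{[N]^d}$ of density at least $\delta$ contains elements $E,F$ with $F-E=\one_{\gamma^d}$ for some non-empty $\gamma\subseteq[N]$.
\end{quote}

Our main result, Theorem A, implies that these finite models capture the whole problem. In each degree, the question over $\Z$, the question for arbitrary abelian groups, and the mod $q$ weakenings for prime powers $q$ stand or fall together. The next subsections state this precisely and describe the unconditional results which come out of the proof.

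\subsection{Background on VIP-systems}

Throughout, $G$ is a countable abelian group, and a \emph{$G$-system} is a probability space with a measure preserving action $(T^g)_{g\in G}$. A map $v:\F\to G$ is a \emph{VIP-system of degree at most $d$} if there are $c_\tau\in G$ with
\begin{equation}\label{eq:VIP}
v(\alpha)=\sum_{\emptyset\neq\tau\subseteq\alpha,\ |\tau|\leq d}c_\tau\qquad(\alpha\in\F).
\end{equation}
By M\"obius inversion this agrees with the definition in \cite{BFM,Z26}. The basic example is $v(\alpha)=p(n_\alpha)$, where $p(0)=0$ and $\deg p\leq d$. A map $v$ into $G$ is \emph{good for recurrence} if, for every $G$-system and every set $A$ of positive measure, $\mu(A\cap T^{-v(s)}A)>0$ for infinitely many $s$ in the domain of $v$.

For an integer $q\geq0$, let $\delta_d(q)$ be the supremum of $\mu(A)$ over all groups $G$ with $qG=\{0\}$, all VIP-systems $v:\F\to G$ of degree at most $d$, and all sets $A$ in $G$-systems such that
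\[
\mu(A\cap T^{-v(\alpha)}A)=0\quad\text{for every }\alpha\in\F.
\]
When $q=0$ the group $G$ is unrestricted. One may always discard finitely many indices from $\N$. Hence $\delta_d(0)=0$ if and only if every VIP-system of degree at most $d$ is good for recurrence.

\subsection{Statement of our main result}

\begin{named}{Theorem A}
Let $d\in\N$. Then
\[
\delta_d(0)=\sup_{q\in\N}\delta_d(q),
\]
and $\delta_d(q_1q_2)\leq\delta_d(q_1)+\delta_d(q_2)$ whenever $q_1,q_2\in\N$ are coprime. In particular, $\delta_d(0)=0$ if and only if $\delta_d(q)=0$ for every prime power $q$.
\end{named}

A set $R\subseteq\Z$ is \emph{IP$_0^*$} if there is an $r\in\N$ such that, for any distinct integers $n_1,\dots,n_r$, one has $n_\alpha\in R$ for some non-empty $\alpha\subseteq[r]$.

\begin{named}{Corollary B}
For each $d\in\N$ the following statements are equivalent.
\begin{enumerate}[(i)]
\item Every VIP-system of degree at most $d$, in any countable abelian group, is good for recurrence.
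\item For every $\delta>0$ there is an $r\in\N$ with the following property. For any $p\in\Z[x]$ of degree at most $d$ with $p(0)=0$, any set $A$ of measure at least $\delta$ in a $\Z$-system, and any $n_1,\dots,n_r\in\Z$, there is a non-empty $\alpha\subseteq[r]$ with $\mu(A\cap T^{-p(n_\alpha)}A)>0$.
\item There is one polynomial $p\in\Z[x]$ of degree exactly $d$, with $p(0)=0$, such that the set $\{n\in\Z\mid\mu(A\cap T^{-p(n)}A)>0\}$ is IP$_0^*$ for every set $A$ of positive measure in a $\Z$-system.
\item The mod $q$ weakening of DPHJ of dimension $d$ holds for every prime power $q$.
\end{enumerate}
Moreover, these statements hold for all $d$ if and only if, for every prime $\ell$, every polynomial map from $\mathbb F_\ell^\omega$ to a countable abelian group which vanishes at zero is good for recurrence.
\end{named}

Here $\mathbb F_\ell^\omega$ is the vector space of countably infinite dimension over $\mathbb F_\ell$. A map between abelian groups is \emph{polynomial} if all its iterated differences of some fixed order vanish.

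\begin{rem}
The substance of Corollary B is the implication (iv)$\implies$(i). Approximating $\Z$ by $\Z/q\Z$ gives it only if the number $N$ in the mod $q$ weakening is independent of $q$. Theorem A shows that this uniformity is automatic, even when the hypothesis is known only for one prime power at a time.
\end{rem}

\subsection{A sharp substitute for the conjecture of Bergelson-McCutcheon}

The conjecture disproved in \cite{Z26} predicted that an IP-limit $Q$ of a unitary VIP-system satisfies $\Re\langle Qf,f\rangle\geq0$. Proposition E of \cite{Z26} retains the bound $\Re\langle Qf,f\rangle\geq(-1+\epsilon_d)\|f\|^2$ for some $\epsilon_d>0$. We determine the exact spectral gap of $Q$.

Fix, for the rest of the paper, an idempotent ultrafilter $\pp$ on $(\F,\cup)$ which contains every set $\{\alpha\mid\min\alpha>n\}$ (see \cite{HS}). Thus
\begin{equation}\label{eq:idem}
\plim_\alpha\plim_{\alpha'}x(\alpha\cup\alpha')=\plim_\alpha x(\alpha)
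\end{equation}
for every map $x$ from $\F$ to a compact Hausdorff space. Whenever the IP-limit (the limit as $\min\alpha\to\infty$) exists, it equals the $\pp$-limit.

\begin{named}{Theorem C}
Let $(V_\alpha)_{\alpha\in\F}$ be a VIP-system of degree at most $d$ in an abelian group of unitary operators, and let $Q=\plim_\alpha V_\alpha$ in the weak operator topology. Then $Q$ is normal and its spectrum is contained in
\[
\{1\}\cup\{z\in\mathbb C\mid|z|\leq\cos(\pi/2^d)\}.
\]
For every $d$, the radius $\cos(\pi/2^d)$ is attained.
\end{named}

\subsection{Gaussian systems and a combinatorial application}

Gaussian systems are the means by which \cite[Appendix B]{Z26} turns Hilbert space phenomena into measurable ones. The next result shows that they never obstruct recurrence. It also shows that they make the loss of nice recurrence far more severe than the factor $2^{-d}$ found in \cite{Z26}.

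\begin{named}{Corollary D}
Let $d\in\N$.
\begin{enumerate}[(a)]
\item Let $v:\F\to G$ be a VIP-system of degree at most $d$, let $A$ be a set in a Gaussian $G$-system, and let $\epsilon>0$. Then $\mu(A\cap T^{-v(\alpha)}A)>\mu(A)^{4^d}-\epsilon$ for infinitely many $\alpha\in\F$.
\item There are a VIP-system $v$ of degree at most $d$ in $\mathbb F_2^\omega$, a Gaussian system, and sets $A_t$, $t>0$, such that $\mu(A_t)=\frac1{\sqrt{2\pi}}\int_t^\infty e^{-s^2/2}\,ds$ and
\[
\mu(A_t\cap T^{-v(\alpha)}A_t)\leq\exp(-2^{d-1}t^2)\quad\text{for every }\alpha\in\F.
\]
The right-hand side is $\mu(A_t)^{2^d-o(1)}$ as $t\to\infty$.
\end{enumerate}
\end{named}

\begin{named}{Corollary E}
Fix $d\geq2$. As $N\to\infty$, there are families $\mathcal S\subseteq\mathcal P([N]^d)$ of density at least $2^{-(1+o(1))N/(2^d-1)}$ such that $E\triangle F\neq\gamma^d$ for all $E,F\in\mathcal S$ and all non-empty $\gamma\subseteq[N]$.
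\end{named}

By the Chevalley-Warning theorem, such a family which is closed under $\triangle$ has density at most $2^{-N/d}$ (cf.\ Alon \cite{Alon} for graphs). So the non-linear families of Corollary E are exponentially larger than all linear ones.

\subsection{Methods, earlier work, and the density polynomial Hales-Jewett conjecture}

DPHJ \cite[p.~56]{Ber} implies the statements in Corollary B (see \cite{BZ,Z26}). Its two-letter case and the symmetric-difference version are discussed in \cite{Gow,Alon,RDT}. We prove neither DPHJ nor its mod $q$ weakenings. Theorem A says where a counterexample to statements (i)--(iv) would have to be found: if there is one at all, there is one of the same degree in a group of prime power exponent.

The proofs rest on the study of random polynomials on finite sets whose law is unchanged when indices are merged into blocks. This kind of stationarity goes back to Furstenberg and Katznelson \cite{FK}. We show that such a polynomial is equidistributed unless it has finite order, and that its primary components are independent.

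Our starting point is the observation of Bogdanov and Viola \cite{BV} (see also \cite{GT}) that a biased polynomial can be computed from its derivatives. Their argument uses translation invariance, which $\F$ lacks. We recover it by differentiating at a pair of indices, one on each side of the variable (Lemma \ref{lem:mean}). Related equidistribution results are due to Bourgain \cite{Bou} for coprime moduli, to Eberhard and Sabatini \cite{ES} for multilinear maps of abelian groups, and to Gowers and Karam \cite{GK} for restricted alphabets. The way a set is split in Subsection \ref{sec:coprime} is familiar from the study of fractional colorings of products of graphs (cf.\ \cite{Tar}).

\medskip
The paper is organized as follows. Section \ref{sec:stationary} introduces stationary random polynomials and Section \ref{sec:bias} computes their bias. We prove Theorem A in Section \ref{sec:A}, Theorem C in Section \ref{sec:C}, and Corollaries D and E in Section \ref{sec:D}. Corollary B is deduced from Theorem A in Appendix \ref{sec:B}.

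\section{Stationary random polynomials}\label{sec:stationary}

We write $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$. For a linearly ordered set $I$, we let $\F(I)$ be the family of its non-empty finite subsets, and $\alpha<\alpha'$ means $\max\alpha<\min\alpha'$. Given $\alpha_1<\dots<\alpha_m$ and $\beta\subseteq[m]$, we put $\alpha_\beta=\bigcup_{j\in\beta}\alpha_j$. An \emph{interval} is a set $\Q\cap(a,b)$ with $-\infty\leq a<b\leq\infty$. Any two intervals are order-isomorphic.

\subsection{The mean of a stationary random function}

Let $I$ be an interval. A random function $Y$ on $\F(I)$, with values in a compact metric space, is \emph{stationary} if for each $m$ the law of $(Y(\alpha_\beta))_{\beta\in\F([m])}$ is the same for all $\alpha_1<\dots<\alpha_m$ in $\F(I)$. Several random functions are \emph{jointly stationary} if every finite tuple of them is stationary.

\begin{lem}\label{lem:mean}
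Let $Y$ be a stationary complex-valued random function on $\F(I)$ with $|Y|\leq1$. There is a random variable $m(Y)$ with the following properties.
\begin{enumerate}[(a)]
\item Along every sequence $\alpha_1<\alpha_2<\cdots$, the variables $Y(\alpha_k)$ converge to $m(Y)$ weakly in $L^2$, and their averages converge to $m(Y)$ in $L^2$.
\item If $i_1<\dots<i_n<\min\alpha$ and $\max\alpha<j_1<\dots<j_n$, then
\[
\Big\|\frac1{n^2}\sum_{s,t=1}^nY(\{i_s\}\cup\alpha\cup\{j_t\})-m(Y)\Big\|_2\leq\frac2{\sqrt n}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We begin with a fact about Hilbert spaces. Let $J$ be an interval and let $(y_\alpha)_{\alpha\in\F(J)}$ be vectors of norm at most $1$ with $\langle y_\alpha,y_{\alpha'}\rangle=c$ whenever $\alpha<\alpha'$. Let $y$ be a weak limit of these vectors along a sequence with $\min\alpha\to\sup J$. Then $\langle y_\alpha,y\rangle=c$ for all $\alpha$, and so $\|y\|^2=c$. Hence $\|y_\alpha-y\|\leq1$, and $y_\alpha-y\perp y_{\alpha'}-y$ for $\alpha<\alpha'$. It follows that $y$ is the weak limit along every increasing sequence, and that the average of $y_{\alpha_1},\dots,y_{\alpha_n}$ is within $n^{-1/2}$ of $y$ whenever $\alpha_1<\dots<\alpha_n$. We call $y$ the \emph{center} of the family.

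Let $m(Y)$ be the center of $(Y(\alpha))$. This proves (a). Put $c=\|m(Y)\|_2^2$.

For $\gamma\in\F(I)$, let $Y^-(\gamma)$ be the center of the family $(Y(h\cup\gamma))_{h<\gamma}$. By stationarity, $c^-:=\|Y^-(\gamma)\|_2^2$ does not depend on $\gamma$. Suppose that $h<h'<\alpha<\gamma$. Treating $h'\cup\alpha$ as a single block, we find
\[
\langle Y(h\cup\gamma),Y(h'\cup\alpha\cup\gamma)\rangle=c^-.
\]
Taking weak limits, first in $h'$ and then in $h$, gives $\langle Y^-(\gamma),Y^-(\alpha\cup\gamma)\rangle=c^-$. Both vectors have squared norm $c^-$, so
\begin{equation}\label{eq:max}
Y^-(\alpha\cup\gamma)=Y^-(\gamma)\qquad(\alpha<\gamma).
\end{equation}

Next, if $h<\gamma<h'<\gamma'$, then $\langle Y(h\cup\gamma),Y(h'\cup\gamma')\rangle=\langle Y(h\cup\gamma),Y(\gamma')\rangle=c$. Therefore $\langle Y^-(\gamma),Y^-(\gamma')\rangle=\langle Y^-(\gamma),Y(\gamma')\rangle=c$ for $\gamma<\gamma'$. So the family $(Y^-(\gamma))$ has a center $z$ with $\|z\|_2^2=\langle z,m(Y)\rangle=c$, which forces $z=m(Y)$.

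In (b), the average over $s$ for fixed $t$ is within $n^{-1/2}$ of $Y^-(\alpha\cup\{j_t\})$. By \eqref{eq:max} this equals $Y^-(\{j_t\})$. The average of the latter over $t$ is within $n^{-1/2}$ of $m(Y)$.
\end{proof}

The mean $m(Y)$ is unchanged when $Y$ is restricted to a subinterval. We will also take means of finite sums $W=\sum_kZ_kY_k$, where the $Y_k$ are bounded and jointly stationary and the $Z_k$ are bounded random variables. The averages of $W$ along increasing sequences converge in $L^2$ to $m(W):=\sum_kZ_km(Y_k)$. Consequently
\begin{equation}\label{eq:meanineq}
\|m(W)\|_2\leq\sup_\alpha\|W(\alpha)\|_2\quad\text{and}\quad|m(W)|^2\leq m(|W|^2).
\end{equation}

\subsection{Polynomials and their derivatives}

A map $P$ from $\F(I)$ to an abelian group is a \emph{set-polynomial of degree at most $d$} if $P(\alpha)=\sum_{\tau\subseteq\alpha,\,|\tau|\leq d}c_\tau$. Here a constant term $c_\emptyset$ is allowed, and we put $P(\emptyset)=c_\emptyset$. For pairwise disjoint non-empty $\alpha_1,\dots,\alpha_{d+1}$ one has $\sum_{\beta\subseteq[d+1]}(-1)^{|\beta|}P(\alpha_\beta)=0$. So, for infinite $I$, the constant term is determined by the restriction of $P$ to any infinite subset of $I$. The other coefficients are then given by M\"obius inversion. The degree $\deg P$ is the least admissible $d\geq0$. Thus $\deg P=0$ means that $P$ is constant.

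A \emph{stationary polynomial} is a stationary random function, with values in a compact metrizable abelian group, which is almost surely a set-polynomial of degree at most some deterministic bound. Its degree is a random variable. For a $\T$-valued stationary polynomial we define
\[
\bias(P)=m(e(P)).
\]

Let $P$ be a $\T$-valued stationary polynomial on $\F(I)$. Choose an interval $J\subseteq I$, points $i_1<i_2<\cdots$ of $I$ smaller than $\inf J$, and points $j_1<j_2<\cdots$ of $I$ larger than $\sup J$. Let $H_n=\{\{i_s,j_t\}\mid s,t\leq n\}$. For $h\in\bigcup_nH_n$ define
\[
D_hP(\alpha)=P(\alpha\cup h)-P(\alpha),\qquad\alpha\in\F(J).
\]
On $\F(J)$, the polynomial $P$ and all the $D_hP$ are jointly stationary. The coefficient of $D_hP$ at $\tau\subseteq J$ is $\sum_{\emptyset\neq\tau'\subseteq h}c_{\tau\cup\tau'}$. In particular, $\deg D_hP<\deg P$ whenever $\deg P\geq1$.

By Lemma \ref{lem:mean}(b),
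\begin{equation}\label{eq:BV}
\sup_{\alpha\in\F(J)}\Big\|\avg_{h\in H_n}e(D_hP(\alpha))-\bias(P)\,e(-P(\alpha))\Big\|_2\longrightarrow0 .
\end{equation}
Taking means and using \eqref{eq:meanineq}, we get
\begin{equation}\label{eq:square}
\avg_{h\in H_n}\bias(D_hP)\longrightarrow|\bias(P)|^2\quad\text{in }L^2.
\end{equation}
Finally, for each $k\in\N$, the degree of $kP$ on $\F(J)$ is at most its degree on $\F(I)$, and the two degrees have the same law. Hence, almost surely,
\begin{equation}\label{eq:samedeg}
\deg(kP|_{\F(J)})=\deg(kP)\quad\text{for every }k\in\N.
\end{equation}

\subsection{Stationary limits}

Fix $d\in\N$. Let $\G(I)$ be the free abelian group with a basis element $[\tau]$ for each $\tau\in\F(I)$ with $|\tau|\leq d$, and let
\[
u(\alpha)=\sum_{\emptyset\neq\tau\subseteq\alpha,\ |\tau|\leq d}[\tau].
\]
The elements $u(\alpha)$ generate $\G(I)$. Composition with $u$ identifies the homomorphisms on $\G(I)$ with the set-polynomials of degree at most $d$ and zero constant term. So, if $v$ is such a set-polynomial and $\vec\alpha=(\alpha_1<\dots<\alpha_m)$, there is a unique homomorphism $\phi^v_{\vec\alpha}$ on $\G([m])$ which sends $u(\beta)$ to $v(\alpha_\beta)$. We abbreviate $\G=\G(\Q)$.

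\begin{lem}\label{lem:limit}
Let $v:\F\to G$ be a VIP-system of degree at most $d$, and let $Z$ be a random function from $G$ to a compact metric space $K$. There is a random function $\widetilde Z:\G\to K$ such that, for all $\gamma_1<\dots<\gamma_m$ in $\F(\Q)$,
\[
\operatorname{Law}(\widetilde Z\circ\phi^u_{\vec\gamma})=\plim_{\alpha_1}\cdots\plim_{\alpha_m}\operatorname{Law}(Z\circ\phi^v_{\vec\alpha}).
\]
\end{lem}

\begin{proof}
Denote the right-hand side by $\nu_m$. It is a weak$^*$ limit of probability measures on the compact space $K^{\G([m])}$. For $\beta_1<\dots<\beta_k$ in $\F([m])$ we have
\[
\phi^v_{\vec\alpha}\circ\phi^u_{\vec\beta}=\phi^v_{(\alpha_{\beta_1},\dots,\alpha_{\beta_k})}.
\]
In the iterated limit, the variables outside $\bigcup_j\beta_j$ do not occur, and those in a single $\beta_j$ merge by \eqref{eq:idem}. So composition with $\phi^u_{\vec\beta}$ carries $\nu_m$ to $\nu_k$.

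Taking the $\beta_j$ to be singletons, we see that the measures $\nu_m$, placed on the $m$-element subsets of $\Q$, are consistent. Kolmogorov's extension theorem gives $\widetilde Z$. The case of general $\beta_j$ gives the stated formula.
\end{proof}

\section{The bias of a stationary polynomial}\label{sec:bias}

\subsection{Biased polynomials have finite order}

\begin{thm}\label{thm:torsion}
Let $P$ be a $\T$-valued stationary polynomial. Almost surely, the following statements hold.
\begin{enumerate}[(a)]
\item If $\deg P=d\geq1$, then $|\bias(P)|\leq\cos(\pi/2^d)$.
\item If $\bias(P)\neq0$, then $qP$ is constant for some $q\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove by induction on $d$ that, for every stationary polynomial $P$ on every interval, (a) and (b) hold almost surely on the event $\{\deg P=d\}$. We discard countably many null sets without further mention. The case $d=0$ is trivial.

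On $\{\deg P=1\}$ each $D_hP$ is constant. So \eqref{eq:BV} shows that $\bias(P)e(-P(\alpha))$ is the same for all $\alpha\in\F(J)$. By \eqref{eq:samedeg}, $P$ is not constant on $\F(J)$. Hence $\bias(P)=0$, which settles $d=1$.

Let $d\geq2$ and write $\Omega_d=\{\deg P=d\}$.

\medskip
$\bullet$ \emph{The top coefficients are Haar distributed.} Let $L=I\cap(-\infty,\inf J)$. Let $K$ be the product of copies of $\T$ indexed by the $(d-1)$-element sets $\tau\subseteq J$. Define $w:\F(L)\to K$ by
\[
w(\alpha)_\tau=\sum_{\tau'\subseteq\tau}(-1)^{|\tau\setminus\tau'|}\big(P(\alpha\cup\tau')-P(\tau')\big).
\]
This is a stationary polynomial with zero constant term. On $\Omega_d$ it has degree at most $1$, because there $w(\alpha)_\tau=\sum_{i\in\alpha}c_{\{i\}\cup\tau}$. Let $K_0$ be the closed subgroup of $K$ generated by the values of $w$.

Put $w_s=w(\{i_s\})$. All subsequences of $(w_s)$ have the same law. By the theorem of de Finetti and Ryll-Nardzewski \cite[Theorem 1.1]{Kal}, there is a random probability measure $\lambda$ on $K$ such that, given $\lambda$, the $w_s$ are independent with law $\lambda$.

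Let $\chi:K\to\T$ be a character. The law of large numbers gives $\int e(\chi)\,d\lambda=\bias(\chi\circ w)$. On $\Omega_d$, the case $d=1$ shows that this is $1$ if $\chi$ vanishes on $K_0$, and $0$ otherwise. Thus, on $\Omega_d$, $\lambda$ is the Haar measure of $K_0$.

We claim that, on $\Omega_d$ and for every $q\in\N$,
\begin{equation}\label{eq:K0}
qK_0=\{0\}\quad\Longrightarrow\quad\deg(qP)<d.
\end{equation}
For subintervals $L'$ and $J'$ of $I$, with $L'$ to the left of $J'$, let $C(L',J')$ be the event that $qc_{\{i\}\cup\tau}=0$ for all $i\in L'$ and all $(d-1)$-element sets $\tau\subseteq J'$. By stationarity, its probability does not depend on $(L',J')$. The event can only grow when the intervals shrink, so shrinking changes it by a null set.

Any two pairs of intervals can be enlarged so that they reach the two ends of $I$, and then shrunk to a common pair. So all the events $C(L',J')$ agree almost surely. Every $d$-element subset of $I$ has the form $\{i\}\cup\tau$ for one of countably many pairs $(L',J')$. This proves \eqref{eq:K0}. Taking $q=1$, we see that $K_0\neq\{0\}$ on $\Omega_d$.

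Finally, on $\Omega_d$, the coefficients of degree $d-1$ of $D_{\{i_s,j_t\}}P$ form the vector
\begin{equation}\label{eq:top}
w_s+w'_t\in K,\qquad\text{where }w'_t=(c_{\tau\cup\{j_t\}})_\tau .
\end{equation}

\medskip
$\bullet$ \emph{Proof of (a).} We work on $\Omega_d$. If $K_0$ is finite, each of its elements occurs in $(w_s)$ with limiting frequency $1/|K_0|\leq1/2$. If $K_0$ is infinite, the $w_s$ are distinct. In both cases, the proportion of $h\in H_n$ for which \eqref{eq:top} vanishes is at most $1/2+o(1)$.

For all other $h$, the derivative $D_hP$ has degree exactly $d-1$, and the induction hypothesis applies. Passing to an almost surely convergent subsequence in \eqref{eq:square}, we obtain
\[
|\bias(P)|^2\leq\tfrac12+\tfrac12\cos(\pi/2^{d-1})=\cos^2(\pi/2^d).
\]

\medskip
$\bullet$ \emph{Proof of (b).} We work on $\Omega_d\cap\{\bias(P)\neq0\}$. There must be a $t$ and distinct $s,s'$ such that $D_{\{i_s,j_t\}}P$ and $D_{\{i_{s'},j_t\}}P$ both have non-zero bias. Otherwise the average in \eqref{eq:square} would be at most $1/n$ in absolute value.

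By induction, some positive multiple of each of these two derivatives is constant. So \eqref{eq:top} gives $q_0(w_s-w_{s'})=0$ for some $q_0\in\N$. Given $\lambda$, the difference $w_s-w_{s'}$ has the Haar measure of $K_0$ as its law. Therefore the closed subgroup $\{x\in K_0\mid q_0x=0\}$ has positive Haar measure, and hence finite index. Thus $q_0K_0$ is finite. By \eqref{eq:K0}, there is a $q\in\N$ with $\deg(qP)<d$.

For each fixed $q\in\N$, we may raise both terms in \eqref{eq:BV} to the power $q$, multiply by $e(qP(\alpha))$, and take means. This gives
\[
\avg_{h_1,\dots,h_q\in H_n}\bias\Big(qP+\sum_{k=1}^qD_{h_k}P\Big)\longrightarrow\bias(P)^q\quad\text{in }L^2.
\]
So, for the $q$ found above, one of the polynomials $R=qP+\sum_kD_{h_k}P$ has non-zero bias. Since $\deg R<d$, the induction hypothesis gives a $q_1\in\N$ such that $q_1R$ is constant on $\F(J)$.

Choose $q_2\in\N$ to minimize $j=\deg(q_2P)$, and suppose that $j\geq1$. On $\F(J)$,
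\[
qq_1q_2P=q_2q_1R-q_1\sum_{k=1}^qD_{h_k}(q_2P)
\]
has degree less than $j$. By \eqref{eq:samedeg}, this contradicts the choice of $q_2$. Hence $j=0$.
\end{proof}

\subsection{Polynomials of coprime orders are independent}

\begin{thm}\label{thm:coprime}
Let $P,P'$ be jointly stationary $\T$-valued polynomials with $qP=0$ and $q'P'=0$, where $q,q'\in\N$ are coprime. Then, almost surely,
\[
\bias(P+P')=\bias(P)\bias(P').
\]
\end{thm}

\begin{proof}
Let $d$ and $d'$ be deterministic bounds for the degrees of $P$ and $P'$. We use induction on $d+d'$. If $d=0$ or $d'=0$, one of the polynomials is constant and the claim is clear. So assume that $d,d'\geq1$, and put
\[
b=\bias(P+P'),\qquad b_1=\bias(P),\qquad b_2=\bias(P').
\]
Let $\mathcal D$ be the group of integer combinations of the $D_hP$, and define $\mathcal D'$ from $P'$ in the same way. On $\F(J)$, the induction hypothesis gives
\begin{align}
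\bias(R+R')&=\bias(R)\bias(R')&&(R\in\mathcal D,\ R'\in\mathcal D'+\Z P'),\label{eq:IH1}\\
\bias(-P+R')&=\overline{b_1}\,\bias(R')&&(R'\in\mathcal D').\label{eq:IH2}
\end{align}

Multiply both terms of \eqref{eq:BV} by $e(-P'(\alpha))$ and take means. By \eqref{eq:IH1} and \eqref{eq:square}, we get $b_1\overline b=|b_1|^2\,\overline{b_2}$. So $b=b_1b_2$ on the event $\{b_1\neq0\}$. It remains to prove the same equality on $\{b\neq0\}$.

Choose $k\in\N$ with $k\equiv1\pmod q$ and $k\equiv0\pmod{q'}$, so that $k(P+P')=P$. Expand
\[
F_n:=\Big(\avg_{h\in H_n}e(D_hP+D_hP')\Big)^k=\avg_{(R,R')}e(R+R'),
\]
where the second average runs over a finite list of pairs in $\mathcal D\times\mathcal D'$. By \eqref{eq:BV} for $P+P'$,
\begin{equation}\label{eq:Fn}
\sup_\alpha\|F_n(\alpha)-b^ke(-P(\alpha))\|_2\longrightarrow0.
\end{equation}
Using the same list, put
\[
G_n=\avg_{(R,R')}\bias(R)\,e(R')\qquad\text{and}\qquad W_n=G_n-b^k\overline{b_1}.
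\]
Then $|W_n|\leq2$, and $\overline{W_n}$ is a combination of the functions $e(R')$, $R'\in\mathcal D'$, with random coefficients. By \eqref{eq:IH1} and \eqref{eq:IH2},
\[
m(F_n\overline{W_n})=m(G_n\overline{W_n})\qquad\text{and}\qquad m(e(-P)\overline{W_n})=\overline{b_1}\,m(\overline{W_n}).
\]
Consequently,
\[
m(|W_n|^2)=m\big((F_n-b^ke(-P))\overline{W_n}\big),
\]
which tends to $0$ in $L^2$ by \eqref{eq:Fn} and \eqref{eq:meanineq}. In particular $m(W_ne(-P'))\to0$. Using \eqref{eq:Fn} and \eqref{eq:IH1} once more, we find, with limits in $L^2$,
\[
b^k\,\overline b=\lim_nm(F_ne(-P'))=\lim_nm(G_ne(-P'))=b^k\,\overline{b_1}\,\overline{b_2}.
\]
So $b=b_1b_2$ on $\{b\neq0\}$.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

Fix $d\in\N$. We identify the dual group of $\G$ with the group of $\T$-valued set-polynomials on $\F(\Q)$ of degree at most $d$ with zero constant term. The restriction of $u$ to $\F=\F(\N)$ is a VIP-system of degree at most $d$.

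\subsection{Passing to a stationary system}

\begin{lem}\label{lem:model}
Let $q\geq0$, let $v:\F\to G$ be a VIP-system of degree at most $d$, and let $A$ be a set of positive measure in a $G$-system. Suppose that $A$ is invariant, modulo null sets, under $T^{qg}$ for every $g\in G$, and that
\[
\plim_\alpha\mu(A\cap T^{-v(\alpha)}A)=0.
\]
Then there are a $\G$-system $(\Omega,\nu,S)$, on which $q\G$ acts trivially, and a set $B\subseteq\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item $\nu(B)=\mu(A)$, and $\nu(B\cap S^{-u(\alpha)}B)=0$ for every $\alpha\in\F(\Q)$.
\item The normalized spectral measure of $\one_B$ is the law of a stationary polynomial.
\end{enumerate}
In particular, $\mu(A)\leq\delta_d(q)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:limit} to the random function $Z(g)=\one_A(T^gx)$, and let $\nu$ be the law of $\widetilde Z$ on $\{0,1\}^\G$. Each $Z\circ\phi^v_{\vec\alpha}$ has a shift-invariant law and is almost surely periodic under $q\G([m])$. Both properties pass to weak$^*$ limits.

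So $\nu$ is invariant under the shift action $S$ and is carried by the set $\Omega$ of $q\G$-periodic points. Let $B=\{\omega\in\Omega\mid\omega(0)=1\}$. The case $m=1$ of Lemma \ref{lem:limit} gives (a).

For $g\in\G([m])$, the Fourier coefficient of the spectral measure at $\phi^u_{\vec\gamma}(g)$ is
\[
\nu\{\omega\mid\omega(0)=\omega(\phi^u_{\vec\gamma}(g))=1\},
\]
and this does not depend on $\vec\gamma$. These coefficients determine the law of $(P(\gamma_\beta))_{\beta\in\F([m])}$ under the normalized spectral measure. This proves (b).
\end{proof}

In the situation of Lemma \ref{lem:model}, write $f=\one_B$ and $U^gF=F\circ S^g$, and let $\sigma$ be the spectral measure of $f$. The spectral theorem identifies the closed span of $\{U^gf\}$ with $L^2(\sigma)$, in such a way that $U^{ku(\alpha)}f$ corresponds to $e(kP(\alpha))$.

For the rest of this section, limits in $\alpha$ are taken over $\alpha\in\F$ as $\min\alpha\to\infty$. By Lemma \ref{lem:mean}(a), $e(kP(\alpha))\to\bias(kP)$ weakly in $L^2(\sigma)$ for every $k\in\Z$. In particular, Lemma \ref{lem:model}(a) gives
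\begin{equation}\label{eq:zero}
\int\bias(P)\,d\sigma=0.
\end{equation}

\subsection{Reduction to bounded exponent}

Clearly $\delta_d(q)\leq\delta_d(0)$ for every $q$. For the converse, take any set $A$ of positive measure which is admissible in the definition of $\delta_d(0)$, and apply Lemma \ref{lem:model} with $q=0$.

For $q\in\N$, let $\mathcal Y_q$ be the $\sigma$-algebra of $q\G$-invariant sets, and let $\mathcal Y=\bigvee_n\mathcal Y_{n!}$. These $\sigma$-algebras are $\G$-invariant. The function $\E[f\mid\mathcal Y_q]$ corresponds to the indicator of $\{P\mid qP=0\}$. Hence $f':=\E[f\mid\mathcal Y]$ corresponds to the indicator of the set $\mathrm{Tor}$ of polynomials of finite order.

Since $P$ has zero constant term, Theorem \ref{thm:torsion}(b) says that $\bias(P)=0$ almost everywhere off $\mathrm{Tor}$. Together with \eqref{eq:zero}, this gives
\[
\lim_\alpha\langle U^{u(\alpha)}f',f'\rangle=\int_{\mathrm{Tor}}\bias(P)\,d\sigma=0.
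\]
Let $\epsilon>0$ and $C=\{f'>\epsilon\}$. Then $\nu(C\cap S^{-u(\alpha)}C)\to0$. Also $\nu(B\setminus C)=\int_{\Omega\setminus C}f'\,d\nu\leq\epsilon$, so $\nu(C)\geq\mu(A)-\epsilon$.

Since $C\in\mathcal Y$, the martingale convergence theorem provides a $q=n!$ for which
\[
C_q=\{\E[\one_C\mid\mathcal Y_q]>2/3\}
\]
has measure at least $\mu(A)-2\epsilon$. For any $g\in\G$, the conditional probability of $C\cap S^{-g}C$ given $\mathcal Y_q$ exceeds $1/3$ on $C_q\cap S^{-g}C_q$. Therefore
\[
\nu(C_q\cap S^{-u(\alpha)}C_q)\leq3\,\nu(C\cap S^{-u(\alpha)}C)\longrightarrow0.
\]
The set $C_q$ is $q\G$-invariant, so Lemma \ref{lem:model} gives $\nu(C_q)\leq\delta_d(q)$. Thus $\mu(A)\leq\sup_q\delta_d(q)+2\epsilon$. This proves the first assertion of Theorem A.

\subsection{Reduction to prime powers}\label{sec:coprime}

Let $q=q_1q_2$, where $q_1$ and $q_2$ are coprime. Apply Lemma \ref{lem:model} to a set $A$ of positive measure which is admissible in the definition of $\delta_d(q)$. Choose integers $k_1,k_2$ with
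\[
k_1+k_2=1,\qquad q_2\mid k_1,\qquad q_1\mid k_2.
\]
For $j=1,2$, the subgroup $q_j\G$ acts trivially in the action $g\mapsto S^{k_jg}$, and $q_j(k_jP)=0$ for $\sigma$-almost every $P$.

Let $F$ be the weak limit of $U^{k_1u(\alpha)}f$. It is non-negative and corresponds to $\bias(k_1P)$. We split $B$ into the two sets
\[
B_1=B\cap\{F=0\}\qquad\text{and}\qquad B_2=B\cap\{F>0\}.
\]

For the first set,
\[
\nu(B_1\cap S^{-k_1u(\alpha)}B_1)\leq\langle U^{k_1u(\alpha)}f,\one_{B_1}\rangle\longrightarrow\langle F,\one_{B_1}\rangle=0.
\]
So $\nu(B_1)\leq\delta_d(q_1)$, by Lemma \ref{lem:model} for the action $g\mapsto S^{k_1g}$.

For the second set, Theorem \ref{thm:coprime} and \eqref{eq:zero} give
\[
\lim_\alpha\langle U^{k_2u(\alpha)}F,f\rangle=\int\bias(k_2P)\bias(k_1P)\,d\sigma=\int\bias(P)\,d\sigma=0.
\]
Hence, for each $\epsilon>0$, the set $B'=B\cap\{F>\epsilon\}$ satisfies $\nu(B'\cap S^{-k_2u(\alpha)}B')\to0$. Lemma \ref{lem:model} gives $\nu(B')\leq\delta_d(q_2)$. Letting $\epsilon\to0$, we get $\nu(B_2)\leq\delta_d(q_2)$.

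Thus $\mu(A)=\nu(B)\leq\delta_d(q_1)+\delta_d(q_2)$. This completes the proof of Theorem A. \qed

\section{Proof of Theorem C}\label{sec:C}

Let $G$ be the countable abelian group generated by the $V_\alpha$. The operator $Q$ lies in the abelian von Neumann algebra generated by $G$, so it is normal.

Fix a unit vector $f$. By Bochner's theorem there is a random homomorphism $Z:G\to\T$ with $\langle Vf,f\rangle=\E\,e(Z(V))$ for all $V\in G$. Apply Lemma \ref{lem:limit} to $Z$. Being a homomorphism is a closed condition, so $\widetilde Z$ is almost surely a homomorphism. Hence $P=\widetilde Z\circ u$ is a stationary polynomial of degree at most $d$ with zero constant term.

For $k,l\geq0$,
\begin{align*}
\langle Q^k(Q^*)^lf,f\rangle&=\plim_{\alpha_1}\cdots\plim_{\alpha_{k+l}}\big\langle V_{\alpha_1}\cdots V_{\alpha_k}V^*_{\alpha_{k+1}}\cdots V^*_{\alpha_{k+l}}f,f\big\rangle\\
&=\E\,e\Big(\sum_{j=1}^kP(\{j\})-\sum_{j=k+1}^{k+l}P(\{j\})\Big)
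=\E\Big[\bias(P)^k\,\overline{\bias(P)}^{\,l}\Big].
\end{align*}
For the last equality, use stationarity to replace each $e(\pm P(\{j\}))$ by an average over $n$ points close to $j$, and let $n\to\infty$.

So the spectral measure of $Q$ at $f$ is the law of $\bias(P)$. If $P$ is constant, then $P=0$ and $\bias(P)=1$. Otherwise $|\bias(P)|\leq\cos(\pi/2^d)$ by Theorem \ref{thm:torsion}(a). Since $f$ was arbitrary, this proves the inclusion.

To see that the radius is attained, let $x_1,x_2,\dots$ be independent and uniform on $\{0,1\}$. Let $\pi_\alpha\in\{0,1\}$ be the parity of $\sum_{i\in\alpha}x_i$. Then
\[
\pi_\alpha=\sum_{\emptyset\neq\tau\subseteq\alpha}(-2)^{|\tau|-1}\prod_{i\in\tau}x_i ,
\]
and the terms with $|\tau|>d$ are divisible by $2^d$. So the operators of multiplication by $e(\pi_\alpha/2^d)$ on $L^2(\{0,1\}^\N)$ form a VIP-system of degree at most $d$. As $\min\alpha\to\infty$, they converge weakly to the scalar $(1+e(2^{-d}))/2$, whose modulus is $\cos(\pi/2^d)$. \qed

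\section{The proofs of Corollaries D and E}\label{sec:D}

A Gaussian $G$-system is generated by a Gaussian Hilbert space $H$ on which $G$ acts orthogonally. We use the following standard facts (see \cite[Chapter 4]{Jan}). Every contraction $Q$ of $H$ has a second quantization $\Gamma(Q)$, which is a Markov operator on $L^2(\mu)$. The map $\Gamma$ is multiplicative and weakly continuous, and it sends the action on $H$ to the Koopman representation.

We also use Borell's reverse hypercontractive inequality \cite{Bor}, in the two-function form given in \cite{MORSS}: for $0<\rho<1$ and $F,F'\geq0$, one has $\langle\Gamma(\rho I)F,F'\rangle\geq\|F\|_{1-\rho}\|F'\|_{1-\rho}$. When $0\leq F,F'\leq1$, this implies
\begin{equation}\label{eq:Borell}
\langle\Gamma(\rho I)F,F'\rangle\geq(\E F\cdot\E F')^{1/(1-\rho)}.
\end{equation}

\begin{proof}[Proof of Corollary D]
(a) Let $Q$ be the weak $\pp$-limit of the operators by which $v(\alpha)$ acts on $H$. Then
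\[
\plim_\alpha\mu(A\cap T^{-v(\alpha)}A)=\langle\Gamma(Q)\one_A,\one_A\rangle .
\]
Put $\rho=1-2\cdot4^{-d}$. Since $\sin(\pi/2^{d+1})\geq2^{-d}$, we have $\cos(\pi/2^d)\leq\rho$. By Theorem C, there is an orthogonal splitting $H=H_1\oplus H_2$ with $Q=I\oplus Q_2$ and $\|Q_2\|\leq\rho$.

Write the probability space as the corresponding product. For $y$ in the first factor, let $A_y$ be the section of $A$ over $y$, and let $a(y)$ be its measure. We have $\Gamma(Q_2)=\Gamma(\rho I)\Gamma(Q_2/\rho)$. The function $\Gamma(Q_2/\rho)\one_{A_y}$ takes values in $[0,1]$ and has mean $a(y)$. So \eqref{eq:Borell} and Jensen's inequality give
\[
\langle\Gamma(Q)\one_A,\one_A\rangle\geq\E_y\big[a(y)^{2/(1-\rho)}\big]\geq\mu(A)^{4^d}.
\]
Every member of $\pp$ is infinite, and (a) follows.

(b) We use the parity mechanism of \cite{Z26} to define a covariance. Let $G=\G(\N)/2\G(\N)\cong\mathbb F_2^\omega$, and let $v$ be the reduction of $u$. Take independent uniform variables $x_{j,i}\in\{0,1\}$, $j\in[d]$, $i\in\N$, and put
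\[
P(\alpha)=\frac12\Big(1+\prod_{j=1}^d\Big(1+\sum_{i\in\alpha}x_{j,i}\Big)\Big)\bmod1 .
\]
This is a set-polynomial of degree at most $d$, with zero constant term and $2P=0$. So it defines a random character of $G$. For each $\alpha\in\F$, $P(\alpha)=0$ exactly when all $d$ inner sums are even. Hence $\E\,e(P(\alpha))=-1+2^{1-d}$.

Let $(Z_g)_{g\in G}$ be the stationary centered Gaussian process whose covariance is the expectation of this character, and let $A_t=\{Z_0>t\}$. The variable $Z_0$ has variance $1$, and $Z_0+Z_{v(\alpha)}$ has variance $2^{2-d}$. Therefore
\[
\mu(A_t\cap T^{-v(\alpha)}A_t)\leq\mu(Z_0+Z_{v(\alpha)}>2t)\leq\exp(-2^{d-1}t^2).\qedhere
\]
\end{proof}

The next proof and Appendix \ref{sec:B} use the following observation. If $qG=\{0\}$ and $v$ is given by \eqref{eq:VIP}, there is a homomorphism
\begin{equation}\label{eq:eta}
\eta:(\Z/q\Z)^{[N]^d}\to G\quad\text{with}\quad\eta(\one_{\gamma^d})=v(\gamma)\ \text{ for all }\gamma\in\F([N]).
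\end{equation}
Indeed, for each $\tau\in\F([N])$ with $|\tau|\leq d$, choose one $d$-tuple whose set of entries is $\tau$, and send the corresponding basis vector to $c_\tau$. Send all other basis vectors to $0$.

\begin{proof}[Proof of Corollary E]
Take the system of Corollary D(b), and take $\eta$ as in \eqref{eq:eta} with $q=2$. For a point $x$, let $\mathcal S_x=\{E\subseteq[N]^d\mid T^{\eta(\one_E)}x\in A_t\}$. Delete from $\mathcal S_x$ every $E$ such that $E\triangle\gamma^d\in\mathcal S_x$ for some non-empty $\gamma$. The remaining family has the required property, and its expected density is at least $\mu(A_t)-2^N\exp(-2^{d-1}t^2)$.

Fix $\epsilon>0$ and choose $t^2=2(1+\epsilon)N\log2/(2^d-1)$. The subtracted term equals $2^{-\epsilon N}e^{-t^2/2}$, while $\mu(A_t)\sim e^{-t^2/2}/(t\sqrt{2\pi})$. So some $x$ gives density at least $2^{-(1+\epsilon+o(1))N/(2^d-1)}$. Since $\epsilon$ was arbitrary, the result follows.
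\end{proof}

\appendix
\section{Equivalent forms of the polynomial recurrence problem}\label{sec:B}

In this appendix we prove Corollary B. Call $R\subseteq G$ \emph{$\delta$-non-recurrent} if some $G$-system contains a set $A$ with $\mu(A)\geq\delta$ and $\mu(A\cap T^{-g}A)=0$ for all $g\in R$.

We use the following standard compactness principle: \emph{if every finite subset of $R$ is $\delta$-non-recurrent, then so is $R$.} To see this, push each measure forward to $\{0,1\}^G$ by $x\mapsto(\one_A(T^gx))_{g\in G}$, and take a weak$^*$ limit point.

\subsection{The proof of (i)$\iff$(iv)}

By Theorem A, it suffices to show that, for each $q\geq2$, the mod $q$ weakening holds if and only if $\delta_d(q)=0$.

Suppose that $A$ and $v$ are admissible in the definition of $\delta_d(q)$, and take $\eta$ from \eqref{eq:eta}. The sets $\{E\mid T^{\eta(E)}x\in A\}$ have average density $\mu(A)$. For almost every $x$, they contain no two elements differing by some $\one_{\gamma^d}$. So the weakening implies $\mu(A)=0$.

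Conversely, suppose that the weakening fails for some $\delta>0$. The group $\bigoplus_{\N^d}\Z/q\Z$ acts on $(\Z/q\Z)^{[N]^d}$ by translation, through the coordinate projection. Hence $\{\one_{\gamma^d}\mid\gamma\in\F([N])\}$ is $\delta$-non-recurrent for every $N$. The map $\gamma\mapsto\one_{\gamma^d}$ is a VIP-system of degree at most $d$, so compactness gives $\delta_d(q)\geq\delta$.

\subsection{The proof of (i)$\implies$(ii)$\implies$(iii)}

Suppose that (ii) fails for some $\delta>0$. For each $r$, a counterexample gives a homomorphism $\G(\N)\to\Z$ sending $u(\alpha)$ to $p(n_\alpha)$, where we set $n_i=0$ for $i>r$. So $\{u(\alpha)\mid\alpha\in\F([r])\}$ is $\delta$-non-recurrent in $\G(\N)$. By compactness, $\delta_d(0)\geq\delta$, and (i) fails. The implication (ii)$\implies$(iii) is immediate.

\subsection{The proof of (iii)$\implies$(i)}

Suppose that (i) fails. Then there are a VIP-system $v$ as in \eqref{eq:VIP}, a $G$-system $(Y,\nu,S)$, and a set $B$ of measure $\delta>0$ with $\nu(B\cap S^{-v(\alpha)}B)=0$ for all $\alpha\in\F$. Let $p(x)=\sum_{t=1}^dp_tx^t\in\Z[x]$ be any polynomial with $p_d\neq0$, and put $C=d!\max_t|p_t|$.

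Partition $\N$ into consecutive blocks $I_1<I_2<\cdots$ with $|I_r|=r$. For $i\in I_r$, let $n_i=2^{L_r(d+1)^i}$, where $L_1,L_2,\dots$ are positive integers to be chosen. By a \emph{monomial} we mean a product of between $1$ and $d$ of the $n_i$, with repetitions allowed and all indices in a single $I_r$. Its \emph{support} is the set of indices used.

Within $I_r$, different multisets of indices give different powers of $2^{L_r}$, and there are at most $(r+1)^d$ of them. So, if the $L_r$ grow fast enough, the monomials are distinct powers of $2$, and their increasing enumeration $m_1<m_2<\cdots$ satisfies
\[
\sum_k\frac{m_k}{m_{k+1}}<\frac1{4C}.
\]
By the multinomial theorem, for non-empty $\gamma\subseteq I_r$,
\[
p(n_\gamma)=\sum_{k:\ \operatorname{supp}m_k\subseteq\gamma}C_km_k .
\]
Here the integers $C_k$ do not depend on $\gamma$, satisfy $|C_k|\leq C$, and are non-zero for monomials with $d$ factors. For each non-empty $\tau\subseteq I_r$ with $|\tau|\leq d$, choose a monomial $m_{k(\tau)}$ with $d$ factors and support $\tau$.

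Every $2$-adic integer can be written uniquely as $x=x_0+\sum_ka_k(x)m_k$, with $0\leq x_0<m_1$ and $0\leq a_k(x)<m_{k+1}/m_k$. Under Haar measure each digit $a_k$ is uniformly distributed. So the set
\[
X_0=\{x\mid C\leq a_k(x)<m_{k+1}/m_k-C\ \text{ for all }k\}
\]
has measure at least $1/2$. For $x\in X_0$, adding $p(n_\gamma)$ produces no carries. It adds $C_k$ to $a_k(x)$ when $\operatorname{supp}m_k\subseteq\gamma$, and leaves the other digits unchanged.

Fix $M\in\N$ and define
\[
\psi(x)=\sum_{r\leq M}\ \sum_{\tau\in\F(I_r),\ |\tau|\leq d}\Big\lfloor\frac{a_{k(\tau)}(x)}{C_{k(\tau)}}\Big\rfloor c_\tau\in G.
\]
Then $\psi(x+p(n_\gamma))=\psi(x)+v(\gamma)$ whenever $x\in X_0$, $r\leq M$, and $\gamma\in\F(I_r)$.

Let $T(x,y)=(x+1,y)$ on the product of the $2$-adic integers with $Y$. The set
\[
A=\{(x,y)\mid x\in X_0,\ S^{\psi(x)}y\in B\}
\]
has measure at least $\delta/2$, and $A\cap T^{-p(n_\gamma)}A$ is null for all these $\gamma$.

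Since $M$ was arbitrary, compactness shows that $\{p(n_\gamma)\mid r\in\N,\ \gamma\in\F(I_r)\}$ is $\delta/2$-non-recurrent. For the resulting system and set, the return set in (iii) misses all the finite sums of $(n_i)_{i\in I_r}$, for every $r$. So it is not IP$_0^*$, and (iii) fails.

\subsection{Polynomial maps on $\mathbb F_\ell^\omega$}

Let $\ell$ be a prime and let $\varphi:\mathbb F_\ell^\omega\to G$ be a polynomial map with $\varphi(0)=0$. Then $\alpha\mapsto\varphi(\one_\alpha)$ is a VIP-system. So, if (i) holds for all $d$, then $\varphi$ is good for recurrence.

Conversely, suppose that (i) fails for some $d$. By Theorem A, it fails for a VIP-system $v$ as in \eqref{eq:VIP}, in a group of exponent dividing some prime power $\ell^k$. We may assume that some set $A$ of positive measure satisfies $\mu(A\cap T^{-v(\alpha)}A)=0$ for every $\alpha\in\F$. Define
\[
\varphi(\xi)=\sum_\tau\Big(\prod_{i\in\tau}\one_{\{\xi_i\neq0\}}\Big)c_\tau,\qquad\xi\in\mathbb F_\ell^\omega .
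\]
Then $\varphi(0)=0$, and $\varphi(\xi)=v(\operatorname{supp}\xi)$ for $\xi\neq0$. So $\varphi$ is not good for recurrence.

It remains to check that $\varphi$ is a polynomial map. If $\Delta$ is the difference operator with step $1$ on $\mathbb F_\ell$, then $\Delta^\ell\equiv0\pmod\ell$. Hence every function $\mathbb F_\ell\to\Z/\ell^k\Z$ is annihilated by all differences of order $\ell k$. By the Leibniz rule, each product in the definition of $\varphi$ is annihilated by all differences of order $d\ell k$, and therefore so is $\varphi$. This completes the proof of Corollary B. \qed

\end{document}
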